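\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bn}{\mathbf{n}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Surface-localized transmission eigenstates in a ball]{Surface-localized transmission eigenstates in a ball: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chow, Deng, He, Liu and Wang showed that a ball with constant refractive index $\bn\neq1$ carries a sequence of pairs of transmission eigenfunctions, with eigenvalues tending to infinity, in which one member concentrates at the boundary and the other does not. We give a short proof from Bessel's equation and the theorems of Sturm and Rolle. The eigenvalues arise as critical points of a quotient of two Bessel functions. A single identity, checked by one differentiation, then yields both the localization and the non-localization. No large-order asymptotics and no quoted inequalities for Bessel functions or their zeros are needed. The argument treats all dimensions at once and gives an explicit exponential rate.
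\end{abstract}

\maketitle

\section{Introduction}

Let us first state the problem. Given a bounded Lipschitz domain $\Omega\subset\mathbb{R}^d$, $d\geq2$, and a refractive index $\bn$, a number $k>0$ is an interior transmission eigenvalue if the system
\begin{equation}\label{eq:itp}
\left\{
\begin{array}{ll}
\Delta w+k^2\bn^2w=0 &\text{in }\Omega,\medskip\\
\Delta v+k^2v=0 &\text{in }\Omega,\medskip\\
w=v,\quad \partial_\nu w=\partial_\nu v &\text{on }\partial\Omega
\end{array}
\right.
\end{equation}
has a solution $(w,v)\neq(0,0)$ in $H^1(\Omega)\times H^1(\Omega)$. Here $\partial_\nu$ is the outward normal derivative, and $w,v$ are called transmission eigenfunctions. For the spectral theory of \eqref{eq:itp} and its role in inverse scattering, see \cite{CCH}.

Chow, Deng, He, Liu and Wang \cite{CDHLW} discovered that these eigenfunctions can carry almost all of their $L^2$-energy in a thin layer along $\partial\Omega$. Their main theorem \cite[Theorem 2.1]{CDHLW} concerns a ball in $\mathbb{R}^2$ or $\mathbb{R}^3$ with constant $\bn>1$. It provides eigenvalues tending to infinity along which $v$ is surface-localized. Two companion theorems state that the corresponding $w$ is not localized, and that $w$ takes over the role of $v$ when $0<\bn<1$. The proofs rest on the Qu--Wong bounds for Bessel zeros in terms of Airy zeros \cite{QW}, and on large-order expansions of $J_m$ on both sides of its turning point.

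Later papers contain other proofs of the localization. Deng, Jiang, Liu and Zhang \cite{DJLZ} place an eigenvalue between two consecutive zeros of $J_m(\bn\,\cdot)$ and obtain pairs in which both members are localized. They use the Qu--Wong bounds, interlacing of zeros, a convexity argument, an upper bound for $J_m'/J_m$ and Carlini's formula. Their method was extended to stratified media in \cite{JLZZa}, where Sturm's theorem serves to compare the radial equation with Bessel's. The shortest localization estimate known to us is in the density study of Jiang, Liu, Zhang and Zheng \cite[Section 3.1]{JLZZb}. There the interior energy is bounded above by integrating an inequality of Krasikov for a logarithmic derivative. The total energy is bounded below through Lommel's integral and a Tur\'an-type inequality, and the eigenvalues come from the count of Pham and Stefanov \cite{PS}. For generalized eigenfunctions in non-radial domains see \cite{CDLS}, and for the Maxwell system see \cite{JLZZc}.

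The aim of this note is to prove all three theorems of \cite[Section 2.1]{CDHLW} directly from Bessel's equation. Writing $J$ for the Bessel function of the relevant order $\mu$, we make three simplifications.
\begin{enumerate}
\item Critical points of $J(\bn t)/J(t)$ are transmission eigenvalues. Rolle's theorem provides one as soon as the numerator vanishes twice below $t=\mu$, and for that a comparison with a sine function is enough.
\item The interior energy and the total energy are never estimated separately. After a dilation they are integrals over the same interval, and their integrands can be compared pointwise. The lower bound for the total energy, a separate step in each of the proofs described above, disappears.
\item Lommel's identity does the rest. For $t\leq\mu$ it gives the positivity of $J$ needed in (1) and the pointwise comparison needed in (2). For $t>\mu$ it is a monotonicity formula that rules out the localization of $w$.
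\end{enumerate}
The tools themselves are classical. Lommel's identity and the application of Sturm's theorem to Bessel functions can be found in \cite[\S5.11 and Chapter XV]{Wat}, and exponential bounds for $J$ below the turning point in \cite{Sie,Par}. The idea of looking between two zeros of $J(\bn\,\cdot)$ below the turning point is taken from \cite{DJLZ}; see also \cite{PS}. Integrating a bound for a logarithmic derivative is a step we share with \cite{JLZZb}, and Lommel's integral is also used for boundary localization of clamped plates in \cite[Section 5]{KLM}. Our contribution is the shorter route through these ingredients.

Section 2 contains the proofs and shows that they also cover the other sequences of eigenvalues used in \cite{CDHLW,DJLZ}. Section 3 comments on the scope of the argument.

\section{Surface localization of the eigenstates}

We first say precisely what localization means.

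\begin{defn}\label{def:loc}
Put $\mathcal{N}_\epsilon(\partial\Omega)=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\epsilon\}$. A sequence of nonzero functions $\psi_m\in L^2(\Omega)$ is \emph{surface-localized} if
\[
\lim_{m\to\infty}\frac{\|\psi_m\|_{L^2(\mathcal{N}_\epsilon(\partial\Omega))}}{\|\psi_m\|_{L^2(\Omega)}}=1\qquad\text{for every }\epsilon>0.
\]
\end{defn}

This is the property established in the proof of \cite[Theorem 2.1]{CDHLW}. It implies the condition of \cite[Definition 2.1]{CDHLW}: for any prescribed $\epsilon=\epsilon_0$, the quotient exceeds $1-\epsilon_0$ once $m$ is large.

\subsection{The ball with constant $\bn$}\label{sec:ball}

Let $\Omega=\{x\in\mathbb{R}^d:|x|<r_0\}$ with $d\geq2$, and let $\Omega_\tau=\tau\Omega$ for $0<\tau<1$. Surface localization then means that $\|\psi_m\|_{L^2(\Omega_\tau)}/\|\psi_m\|_{L^2(\Omega)}\to0$ for every such $\tau$. Rescaling to the unit ball multiplies the eigenvalues by $r_0$ and leaves these quotients unchanged, so we take $r_0=1$ in all computations.

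For an integer $m\geq1$, fix a spherical harmonic $Y_m$ of degree $m$ with unit norm in $L^2(\mathbb{S}^{d-1})$, and set
\[
\mu=m+\frac d2-1,\qquad J=J_\mu,\qquad M(t)=\int_0^tJ(s)^2s\dd s.
\]
By its defining series, $J(t)=t^\mu g(t^2)$ with $g$ real entire and $g(0)>0$, and
\begin{equation}\label{eq:bessel}
t(tJ')'+(t^2-\mu^2)J=0.
\end{equation}
We assume nothing else about $J$. By separation of variables, for $\kappa>0$ the function
\[
u_\kappa(x)=|x|^{1-d/2}J(\kappa|x|)\,Y_m(x/|x|)
\]
is a smooth solution of $\Delta u+\kappa^2u=0$ in $\mathbb{R}^d$. Polar coordinates give
\begin{equation}\label{eq:ratio}
\frac{\|u_\kappa\|_{L^2(\Omega_\tau)}^2}{\|u_\kappa\|_{L^2(\Omega)}^2}=\frac{M(\tau\kappa)}{M(\kappa)}.
\end{equation}

We draw two consequences from \eqref{eq:bessel}. The first is Lommel's identity
\begin{equation}\label{eq:lommel}
2M(t)=\big(tJ'(t)\big)^2+(t^2-\mu^2)J(t)^2.
\end{equation}
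Indeed, both sides vanish at $t=0$, and by \eqref{eq:bessel} both have derivative $2tJ^2$. Since $M(t)>0$ for $t>0$, it follows that $(tJ')^2>(\mu^2-t^2)J^2\geq0$ on $(0,\mu]$. Thus $J'$, which is positive for small $t>0$, stays positive on $(0,\mu]$. Hence
\begin{equation}\label{eq:growth}
J(t)>0\quad\text{and}\quad\frac{tJ'(t)}{J(t)}>\sqrt{\mu^2-t^2}\qquad\text{for }0<t\leq\mu.
\end{equation}

The second uses Sturm's comparison theorem \cite[Chapter XI, \S3]{Har}: if $q_1<q_2$ are continuous on $[a,b]$ and a nontrivial solution of $y''+q_1y=0$ vanishes at $a$ and $b$, then every real solution of $y''+q_2y=0$ has a zero in $(a,b)$. By \eqref{eq:bessel}, the function $y=\sqrt t\,J(t)$ satisfies
\begin{equation}\label{eq:normal}
y''+qy=0,\qquad q(t)=1-\frac{\mu^2-1/4}{t^2}.
\end{equation}
Let $\lambda>1$ and $\omega=\sqrt{1-\lambda^{-2}}$. Then $q>\omega^2$ for $t\geq\lambda\mu$, and comparison with $\sin\omega(t-a)$ shows that
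\begin{equation}\label{eq:zeros}
J\text{ has a zero in }\Big(a,\ a+\frac{\pi}{\sqrt{1-\lambda^{-2}}}\Big)\qquad\text{for every }a\geq\lambda\mu.
\end{equation}

\begin{lem}\label{lem:eig}
Let $\Omega$ be the unit ball, let $\bn>1$ be constant, and put $c=2\pi/\sqrt{\bn(\bn-1)}$. If $m$ is so large that $\mu-c\geq\mu/\sqrt{\bn}$, then \eqref{eq:itp} has an eigenvalue $k_m\in(\mu-c,\mu)$ with eigenfunctions
\[
w_m=u_{\bn k_m},\qquad v_m=\beta_mu_{k_m},\qquad\beta_m\neq0.
\]
\end{lem}

\begin{proof}
By \eqref{eq:growth}, the quotient $h(t)=J(\bn t)/J(t)$ is smooth on $(0,\mu)$. By \eqref{eq:zeros} with $\lambda=\sqrt{\bn}$, its numerator has a zero in every open interval of length $c/2$ contained in $(\mu/\sqrt{\bn},\infty)$. Zeros of $J$ are isolated, so $h$ has two consecutive zeros in $(\mu-c,\mu)$. Rolle's theorem gives a point $k$ between them with $h'(k)=0$ and $h(k)\neq0$.

The functions $w=u_{\bn k}$ and $v=h(k)u_k$ solve the two differential equations in \eqref{eq:itp}. Near $\partial\Omega$,
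\[
w(x)-v(x)=\big(h(k|x|)-h(k)\big)\,u_k(x).
\]
The first factor and its radial derivative vanish at $|x|=1$, so both boundary conditions hold. Take $k_m=k$ and $\beta_m=h(k)$.
\end{proof}

We can now prove the main theorem of \cite{CDHLW}, with an explicit rate.

\begin{thm}\label{thm:v}
Let $\Omega$ be a ball in $\mathbb{R}^d$, $d\geq2$, and let $\bn>1$ be constant. Then \eqref{eq:itp} has eigenvalues $k_m\to\infty$, defined for all large $m$, with eigenfunctions $(w_m,v_m)$ such that
\begin{equation}\label{eq:v}
\frac{\|v_m\|_{L^2(\Omega_\tau)}}{\|v_m\|_{L^2(\Omega)}}\leq\exp\Big(-\frac23\,m\,(1-\tau)^{3/2}\Big)\qquad\text{for all }0<\tau<1.
\end{equation}
In particular, $\{k_m\}$ has no finite accumulation point and $\{v_m\}$ is surface-localized.
\end{thm}

\begin{proof}
For $0<s\leq\mu$, inequality \eqref{eq:growth} gives
\[
\log\frac{J(s)}{J(\tau s)}=\int_\tau^1\frac{\rho sJ'(\rho s)}{J(\rho s)}\,\frac{\mathrm{d}\rho}{\rho}
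\geq\int_\tau^1\sqrt{\mu^2-\rho^2s^2}\dd\rho
\geq\mu\int_\tau^1\sqrt{1-\rho}\dd\rho=\frac23\,\mu(1-\tau)^{3/2}.
\]
Therefore, for $0<\kappa\leq\mu$,
\begin{equation}\label{eq:upper}
M(\tau\kappa)=\tau^2\int_0^\kappa J(\tau s)^2s\dd s\leq\mathrm{e}^{-\frac43\mu(1-\tau)^{3/2}}M(\kappa).
\end{equation}
The eigenvalues of Lemma \ref{lem:eig} tend to infinity and satisfy $k_m<\mu$. Since $\mu\geq m$, \eqref{eq:v} follows from \eqref{eq:ratio} and \eqref{eq:upper} with $\kappa=k_m$.
\end{proof}

The two companion theorems follow just as quickly.

\begin{thm}\label{thm:w}
The sequence $\{w_m\}$ constructed above is not surface-localized. More precisely, for $0<\tau<1$,
\begin{equation}\label{eq:w}
\frac{\|w_m\|_{L^2(\Omega_\tau)}^2}{\|w_m\|_{L^2(\Omega)}^2}\geq\frac{\bn\tau^2-1}{\bn-1}\quad\text{for each }m,
\qquad
\liminf_{m\to\infty}\frac{\|w_m\|_{L^2(\Omega_\tau)}^2}{\|w_m\|_{L^2(\Omega)}^2}\geq\frac{\bn^2\tau^2-1}{\bn^2-1}.
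\end{equation}
\end{thm}

\begin{proof}
For $t>\mu$, identity \eqref{eq:lommel} and $M'=tJ^2$ give
\[
\frac{\mathrm{d}}{\mathrm{d}t}\,\frac{M(t)}{t^2-\mu^2}=-\frac{t^3J'(t)^2}{(t^2-\mu^2)^2}\leq0.
\]
Hence, if $\kappa=\lambda\mu$ with $\lambda>1$,
\begin{equation}\label{eq:lower}
\frac{M(\tau\kappa)}{M(\kappa)}\geq\frac{\lambda^2\tau^2-1}{\lambda^2-1}=1-\frac{1-\tau^2}{1-\lambda^{-2}},
\end{equation}
the case $\lambda\tau\leq1$ being trivial. The right-hand side increases with $\lambda$. For $\kappa=\bn k_m$, Lemma \ref{lem:eig} gives $\lambda>\sqrt{\bn}$, and $\lambda\to\bn$ as $m\to\infty$. Now apply \eqref{eq:ratio}.
\end{proof}

Thus a boundary layer of width $\epsilon$ holds only a fraction $\mathcal{O}(\epsilon)$ of the energy of $w_m$, uniformly in $m$. Moreover, a positive fraction stays in $\Omega_\tau$ for every $\tau>1/\bn$.

\begin{thm}\label{thm:small}
Let $\Omega$ be a ball in $\mathbb{R}^d$, $d\geq2$, and let $0<\bn<1$ be constant. Then \eqref{eq:itp} has eigenvalues $k_m\to\infty$ with eigenfunctions $(w_m,v_m)$ such that $\{w_m\}$ is surface-localized, at the rate \eqref{eq:v}, and $\{v_m\}$ is not.
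\end{thm}

\begin{proof}
Let $\tilde k_m$, $\tilde w_m$, $\tilde v_m$ be given by Theorems \ref{thm:v} and \ref{thm:w} for the index $1/\bn$. Then $k_m=\tilde k_m/\bn$, $w_m=\tilde v_m$ and $v_m=\tilde w_m$ satisfy \eqref{eq:itp} for the index $\bn$.
\end{proof}

\subsection{Other sequences of eigenvalues}

The three theorems are now proved. Our eigenvalues lie just below $\mu$, whereas those chosen in \cite{CDHLW} lie slightly above $\mu$ and those in \cite{DJLZ} lie near $\mu/\bn$. The following remarks show that the method also reaches these ranges. Throughout, $r_0=1$ and $\bn>1$. Note that the proof of Lemma \ref{lem:eig} produces an eigenvalue, with eigenfunctions of the same form, in any interval of $(0,\infty)$ where $J$ has no zero and $J(\bn\,\cdot)$ has two.

\begin{rem}\label{rem:criterion}
For any positive numbers $\kappa_m$, the waves $u_{\kappa_m}$ of degree $m$ are surface-localized if and only if $\limsup\kappa_m/\mu\leq1$. Necessity follows from \eqref{eq:lower} with $\tau$ close to $1$. For sufficiency, fix $\tau$ and take $m$ so large that $\kappa_m\leq\mu/\sqrt\tau$. If $\kappa_m\leq\mu$, use \eqref{eq:upper}. Otherwise, since $M$ is increasing, \eqref{eq:upper} gives
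\[
\frac{M(\tau\kappa_m)}{M(\kappa_m)}\leq\frac{M(\sqrt\tau\,\mu)}{M(\mu)}\leq\mathrm{e}^{-\frac43\mu(1-\sqrt\tau)^{3/2}}.
\]
So along \emph{every} sequence of eigenpairs of degree $m$ with $k_m/m\to1$, including that of \cite{CDHLW}, the functions $v_m$ are localized and the functions $w_m$ are not.
\end{rem}

\begin{rem}
One can find an eigenvalue within bounded distance of any $a_m$ with $a_m/m\to1$. On $I=[a_m-2c,a_m+2c]$ the coefficient $q$ in \eqref{eq:normal} tends to zero uniformly, so $q<(2c)^{-2}$ there for large $m$. As $\cos\big((t-a_m)/(2c)\big)$ has no zero in $I$, Sturm's theorem allows $J$ at most one. Hence $J$ has no zero on some subinterval of length $c$. On that subinterval $J(\bn\,\cdot)$ has two zeros, because $I\subset(\mu/\sqrt{\bn},\infty)$ for large $m$. This yields an eigenvalue $k_m\in I$. The choice $a_m=m+m^{1+\varsigma}$ with $-2/3<\varsigma<0$ gives $k_m=m(1+m^\varsigma+o(m^\varsigma))$, the behaviour stated in \cite[Lemma 2.1]{CDHLW}.
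\end{rem}

\begin{rem}
Let $j_1<j_2$ be the first two positive zeros of $J$. By \eqref{eq:zeros}, we have $j_2<\lambda\mu+2\pi/\sqrt{1-\lambda^{-2}}$ for every $\lambda>1$, so $\limsup j_2/\mu\leq1$. For large $m$ the interval $[j_1/\bn,j_2/\bn]$ therefore lies in $(0,\mu)$, and it contains an eigenvalue $k_m$. Since $j_1>\mu$, these eigenvalues tend to infinity. By Remark \ref{rem:criterion}, both $\{w_m\}$ and $\{v_m\}$ are surface-localized. This recovers the main theorem of \cite{DJLZ}.
\end{rem}

\section{Concluding remarks}

The different behaviour of $v_m$ and $w_m$ comes from the sign of the factor $t^2-\mu^2$ in \eqref{eq:lommel}, because the two wavenumbers lie on opposite sides of the turning point: $k_m<\mu<\bn k_m$. Since \eqref{eq:v} holds for all $\tau$ simultaneously, it also applies to shrinking layers. Any boundary layer of width $\epsilon_m$ with $m^{2/3}\epsilon_m\to\infty$ carries asymptotically all of the energy of $v_m$.

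Like the theorems it reproves, the argument relies on radial symmetry. It does not address the localization in non-radial domains that was observed numerically in \cite{CDHLW}.

\end{document}
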